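\documentclass[12pt,centertags]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BB}{\mathbb B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\kz}{\mathfrak z}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\bc}{\mathbf c}
\newcommand{\wi}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\var}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
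\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Comparison of $\eta$-forms at the level of forms]
{Comparison of equivariant $\eta$-forms at the level of differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Ma compared the equivariant $\eta$-form with its infinitesimal version modulo exact forms, along each ray of the Lie algebra. We prove this comparison as an identity of differential forms, with a canonical primitive, on a fixed ball of the Lie algebra. A truncated version needs no assumption on the kernels of the Dirac operators. We then describe the singularities of the equivariant $\eta$-form itself. The two highest poles are those of the Liu--Ma term. The lower poles receive exact, locally computable corrections, and logarithms appear. A family of flat tori shows that both phenomena occur and that our bound on the corrections is attained.
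\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The $\eta$-invariant is the boundary term in the index theorem of Atiyah--Patodi--Singer \cite{APS75}. Donnelly \cite{D78} extended it to compact group actions, and Bismut--Cheeger \cite{BC89} to families. The equivariant $\eta$-form $\wi\eta_g$ combines the two extensions (cf.\ \cite{Liu17}). As a function of $g$, it is in general singular where the fixed point set of $g$ jumps.

To study such singularities, Goette \cite{Go00} introduced an infinitesimal $\eta$-invariant, built from an operator of Bismut \cite{Bi85}. He compared the two invariants as formal power series, for Killing fields without zeros. Bismut--Goette \cite{BG00} solved the corresponding problem for holomorphic torsion. With their methods, Liu--Ma \cite{LM22} proved a general comparison formula for $\eta$-forms, which is an ingredient of the localization formulas of \cite{LM20,LM26}. The formula was extended to perturbed families in \cite[\S1.5]{LM26}, and Li \cite{Li26} obtained an analogue for torsion forms.

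All these results on families hold modulo exact forms. They therefore give no information on the value of $\wi\eta_g$ at a point of the base, or on its integral over a chain with boundary. In this paper we determine the exact term.

We keep the setting and conventions of \cite{LM22}. Let $\pi:W\to B$ be a submersion of compact manifolds with oriented fiber $X$ of dimension $n$. A compact Lie group $G$ acts on $W$, preserving each fiber and its orientation. We fix a horizontal bundle $T^HW$, a metric $g^{TX}$ and a Hermitian Clifford module $\mE$ with Clifford connection, all $G$-invariant. Let $D$ be the fiberwise Dirac operator and $\BB_t$ the rescaled Bismut superconnection \cite{Bi86}. The symbol $\wi\Tr$ denotes the supertrace if $n$ is even, and the odd degree part of the trace if $n$ is odd. The map $\psi$ multiplies $j$-forms by $(2i\pi)^{-j/2}$ if $j$ is even, and by $\pi^{-1/2}(2i\pi)^{-(j-1)/2}$ if $j$ is odd.

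Fix $g\in G$. Let $W^g\to B$ be its fixed point fibration, with fiber $X^g$, and let $\kz(g)$ be the Lie algebra of its centralizer. For $K\in\kz(g)$, let $K^X$ be the induced vector field and $\vartheta_K$ the dual $1$-form, extended by zero on $T^HW$. Let $\mL_K$ be the Lie derivative, so that $\exp(-\mL_K)$ is the action of $e^K$. For $t>0$ and $0\le\var\le1$, put
\begin{equation}\label{A}
\mathbb A=\BB_t+(1-\var)\frac{c(K^X)}{4\sqrt t},\qquad \mH=\mathbb A^2+\mL_K .
\end{equation}
Define forms $\Omega,\sa,\sbb,\scc$ on $B$, depending on $(t,\var,K)$, by
\begin{equation}\label{abc}
\psi\wi\Tr\Big[g\exp\big(-(\mathbb A+dt\,\partial_t+d\var\,\partial_\var)^2-\mL_K\big)\Big]
=\Omega+\frac{dt}t\wedge\sa+\frac{d\var}\var\wedge\sbb+\frac{dt}t\wedge\frac{d\var}\var\wedge\scc .
\end{equation}
For $T>0$, set
\begin{equation}\label{defs}
\begin{aligned}
\wi\eta^{\,T}_{g,K}&=-\int_0^T\sa(t,0)\frac{dt}t,&
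\wi\eta^{\,T}_{ge^K}&=-\int_0^T\sa(t,1)\frac{dt}t,\\
\mathrm{CS}^T_{g,K}&=\int_0^1\sbb(T,\var)\frac{d\var}\var,&
\gamma^T_{g,K}&=\int_0^T\!\!\int_0^1\scc(t,\var)\frac{d\var}\var\frac{dt}t .
\end{aligned}
\end{equation}
We omit the superscript when $T=+\infty$. Then the first line gives the equivariant infinitesimal $\eta$-form $\wi\eta_{g,K}$ and the equivariant $\eta$-form $\wi\eta_{ge^K}$.

Let $\alpha_K=\wh{\mathrm A}_{g,K}(TX,\nabla^{TX})\,\mathrm{ch}_{g,K}(\mE/\mathcal S,\nabla^\mE)$ be the form on $W^g$ in the Kirillov formula \cite[\S2.1]{LM22}, and put
\begin{equation}\label{M}
\wi e_v=-\int_{X^g}\frac{\vartheta_K}{8i\pi v}\exp\Big(\frac{d\vartheta_K}{8i\pi v}-\frac{|K^X|^2}{4v}\Big)\alpha_K,
\qquad \mM_{g,K}=\int_0^{+\infty}\wi e_v\frac{dv}v .
\end{equation}
Theorems 0.1 and 0.2 of \cite{LM22} assume that $\Ker(D)$ is a vector bundle. They state that for each $K_0\in\kz(g)$, for $K=zK_0$ and $z$ in an interval depending on $K_0$,
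\begin{equation}\label{LM}
\wi\eta_{g,K}\equiv\wi\eta_{ge^K}+\mM_{g,K}\quad\text{modulo exact forms},
\end{equation}
and that at $z=0$ the form $\wi\eta_{g,zK_0}$ is analytic and $\mM_{g,zK_0}$ is meromorphic. Our first result is the following.

\begin{thm}\label{T1}
There is $\beta>0$, depending only on $g$ and on the $G$-fibration $(W,T^HW,g^{TX})$, such that the following holds for all $K\in\kz(g)$ with $|K|<\beta$.

a) Let $0<T<+\infty$, with no assumption on $\Ker(D)$. The integrals \eqref{defs} converge absolutely, together with their derivatives along $B$, and
\begin{equation}\label{mainT}
\wi\eta^{\,T}_{g,K}=\wi\eta^{\,T}_{ge^K}+\mM_{g,K}+\mathrm{CS}^T_{g,K}+d\gamma^T_{g,K}.
\end{equation}

b) If $\Ker(D)$ is a vector bundle, the convergence also holds for $T=+\infty$, and
\begin{equation}\label{main}
\wi\eta_{g,K}=\wi\eta_{ge^K}+\mM_{g,K}+d\gamma_{g,K}\qquad\text{in }\Omega^\bullet(B,\mathbb C).
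\end{equation}
\end{thm}

The primitive $\gamma_{g,K}$ involves no choice and commutes with base change. Every element of $G$ near $g$ is conjugate to some $ge^K$ with $|K|<\beta$. Thus \eqref{main} describes the $\eta$-form on a full neighborhood of $g$.

We call a form on $B$ \emph{locally computable} if it is obtained by integrating, over $X^g$ and over auxiliary real parameters, an expression whose value at a point depends only on a finite jet of the data at that point. Let $\ell$ be the largest dimension of a component of $X^g$, and write $\omega^{[k]}$ for the degree $k$ part of a form $\omega$. The $\eta$-forms have components only in the degrees $k$ for which $\ell+k$ is odd. By \eqref{M}, the pole of $\mM^{[k]}_{g,zK_0}$ at $z=0$ has order at most
\[
m=(\ell+k+1)/2 .
\]

\begin{thm}\label{T2}
Suppose that $\Ker(D)$ is a vector bundle.

a) The form $\wi\eta_{g,K}$ is smooth in $K$ for $|K|<\beta$. For every $q\in\N$, the form $\gamma_{g,K}$ is the sum of a locally computable form and a form of class $C^q$ on $\{|K|<\beta\}\times B$.

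b) Let $K_0\in\kz(g)$ and $p=\max(m-2,0)$. There are forms $a(z)$, $b(z)$ on $B$, smooth in $z$ near $0$, with $b(0)=0$, such that for small real $z\ne0$,
\[
\gamma^{[k-1]}_{g,zK_0}=z^{-p}a(z)+b(z)\log|z| .
\]
Consequently,
\begin{equation}\label{sing}
\wi\eta^{[k]}_{ge^{zK_0}}=-\mM^{[k]}_{g,zK_0}-z^{-p}\,d^Ba(z)-d^Bb(z)\log|z|+\wi\eta^{[k]}_{g,zK_0}.
\end{equation}
The polar part of $z^{-p}a(z)$ and the Taylor coefficients of $b(z)$ are locally computable.
\end{thm}

So the poles of orders $m$ and $m-1$ of the $\eta$-form are exactly those of $-\mM_{g,zK_0}$. One may hope that this is true of the whole singularity, or at least that \eqref{LM} becomes an equality after $\mM_{g,zK_0}$ is replaced by another meromorphic term. Both statements are false.

\begin{thm}\label{T3}
For every odd $k\ge3$, there is a family of flat $2$-tori with constant Dirac operator and an action of $S^1$, such that $\wi\eta^{[k]}_{e^{zK_0}}+\mM^{[k]}_{e,zK_0}$ has a pole of order exactly $m-2=(k-1)/2$. Here $K_0$ generates the Lie algebra of $S^1$. For $k=3$, its expansion also contains a nonzero term in $z\log|z|$.
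\end{thm}

\begin{rem}
Theorem \ref{T2} holds for the truncated forms without any assumption on $\Ker(D)$, if $\mathrm{CS}^T_{g,K}$, which is smooth in $K$, is included in \eqref{sing}. The proof is the same. We do not optimize $\beta$, and we prove that the bound $m-2$ is attained only for $\ell=2$.
\end{rem}

The deformation \eqref{A} and the use of Stokes' formula come from \cite{BG00} and \cite[\S4]{LM22}. In \cite{LM22} only the boundary integrals are estimated, and the proof ends by using that the space of exact forms is closed. Double integrals like $\gamma_{g,K}$ have been controlled in the holomorphic setting by Bismut \cite[\S6]{Bi97} and Li \cite{Li26}. Our main new tool is Theorem \ref{NF}, a normal form for the heat trace which is smooth in all the parameters at once. We obtain it from Getzler's rescaling \cite{Ge86} by conjugating away the only unbounded term of the rescaled operator. It reduces the rest of the argument to finite dimensional integrals, and it replaces the small time estimates of \cite[\S\S5, 6]{LM22}.

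The plan is the following. Section \ref{S1} collects formal properties of \eqref{abc}. In Section \ref{S2} we state three intermediate results and deduce Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{S3} and \ref{S4}. Section \ref{S5} contains the proofs of the intermediate results.

\medskip\noindent\textbf{Notation.} Repeated indices are summed. Positive constants $C,c$ and exponents $j$ in estimates may change from line to line. Forms on $W^g$ which are integrated over $X^g$ take values in the orientation line of $X^g$. Throughout,
\begin{equation}\label{var}
v=t/\var,\qquad h=\sqrt t,\qquad \sigma=\sqrt\var,\qquad r=\sqrt v=h/\sigma .
\end{equation}

\section{The two-parameter superconnection form}\label{S1}

In this section, we record the transgression formula and absorb the variable $dt$ into the base.

\subsection{A transgression formula}
The form \eqref{abc} is closed (cf.\ \cite[\S4.1]{LM22}). The $dt\wedge d\var$ component of its differential gives
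\begin{equation}\label{closed}
t\partial_t\sbb-\var\partial_\var\sa+d^B\scc=0 .
\end{equation}
By Duhamel's formula and the trace property,
\begin{equation}\label{b}
d\var\wedge\sbb=\psi\wi\Tr\Big[g\,d\var\,\frac{\var\,c(K^X)}{4\sqrt t}\,e^{-\mH}\Big].
\end{equation}
For fixed $t$, both $\sbb$ and $\scc$ are divisible by $\var$.

\subsection{Enlarging the base}
Let $\wh B=\R_+^*\times B$, with first coordinate $s$. Pull the family back to $\wh B$ and give it the fiber metric $g^{TX}/s$. We mark its objects with a hat and always evaluate them at $s=1$.

The superconnection $\wh{\mathbb A}$ is $\mathbb A+ds\,\partial_s$, with $t$ replaced by $st$, up to a closed scalar $1$-form. Therefore
\begin{equation}\label{hat}
\wh\Omega=\Omega+ds\wedge\sa,\qquad \wh\sbb=\sbb-ds\wedge\scc .
\end{equation}
The curvatures of $TX$ and $\mE$, and the form $\alpha_K$, are pulled back from $W$ and $W^g$, so they do not contain $ds$. On the other hand $\wh\vartheta_K=\vartheta_K/s$, so that
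\begin{equation}\label{nods}
d\wh\vartheta_K=d\vartheta_K-ds\wedge\vartheta_K,\qquad
\vartheta_K\wedge(d\wh\vartheta_K)^j=\vartheta_K\wedge(d\vartheta_K)^j .
\end{equation}

\section{A proof of Theorem \ref{T1}}\label{S2}

In this section, we state the analytic results that we need and deduce Theorem \ref{T1} from them. Their proofs are postponed to Section \ref{S5}.

\subsection{Some intermediate results}
For $Y\in TX$, let $Y^\flat$ be the dual $1$-form.

\begin{thm}\label{NF}
There are $\beta>0$ as in Theorem \ref{T1}, constants $t_0,c>0$, and smooth functions $\Phi_0,\Phi_1$ of
\[
y\in W^g,\quad K\in\kz(g),\ |K|\le\beta,\quad |h|\le\sqrt{t_0},\quad|\sigma|\le1,\quad Y\in T_yX^g,
\]
with values in the even, resp.\ odd, part of $\Lambda(T_y^*\wh W^g)$ and with all derivatives $\mO(e^{-c|Y|^2})$, such that for $0<t\le t_0$ and $0\le\var\le1$,
\begin{equation}\label{nf}
\begin{aligned}
\wh\Omega&=\int_{X^g}\exp\Big(\frac{d\wh\vartheta_K}{8i\pi r^2}\Big)\Phi_0\Big(y,K,h,\sigma,\frac{K^X}r\Big)+\mO(e^{-c/t}),\\
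\wh\sbb&=\frac1r\int_{X^g}\exp\Big(\frac{d\wh\vartheta_K}{8i\pi r^2}\Big)\Phi_1\Big(y,K,h,\sigma,\frac{K^X}r\Big)+\var\,\mO(e^{-c/t}).
\end{aligned}
\end{equation}
The remainder estimates are uniform and hold for all derivatives in $K$ and along $B$. Moreover:

a) $\Phi_1(y,K,-h,\sigma,-Y)=-\Phi_1(y,K,h,\sigma,Y)$, and $\Phi_1=0$ if $K=0$ and $Y=0$.

b) At $h=\sigma=0$, we have $\Phi_0=e^{-|Y|^2/4}\alpha_K$ and $\Phi_1=\frac{Y^\flat}{8i\pi}\wedge\Phi_0$.

c) The difference $\Phi_1-\frac{Y^\flat}{8i\pi}\wedge\Phi_0$ vanishes to second order at $(h,K)=(0,0)$. At $(h,K)=(0,0)$, the form $\Phi_0$ does not contain $ds$.

d) Each Taylor coefficient of $\Phi_1$ at $h=0$ depends only on a finite jet of the data at $y$.
\end{thm}

The next statement is \cite[Theorem 4.3 d)]{LM22} for the enlarged family, with a uniform radius and without the assumption on $\Ker(D)$.

\begin{prop}\label{corner}
For $|K|\le\beta$ and $\var\in(0,1]$ fixed, $\wh\sbb\to0$ as $t\to0$.
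\end{prop}

\begin{prop}\label{large}
If $\Ker(D)$ is a vector bundle, then $\sa$ and $\wh\sbb/\var$ are $\mO(t^{-1/2})$ as $t\to+\infty$, together with all derivatives in $K$ and along $B$, uniformly for $0\le\var\le1$ and bounded $K$.
\end{prop}

\subsection{Dilation along the zero set}
Let $W^{g,K}$ be the zero set of $K^X$ in $W^g$, with fiber $X^{g,K}$ over $B$. Its normal bundle $N_0$ in $W^g$ has even rank, since $\nabla^{TX}K^X$ is skew-adjoint and invertible on it. The next lemma uses the dilation argument of \cite[Theorem 1.3]{Bi86a}.

\begin{lemma}\label{dil}
Fix $K$ and $j\in\N$. Let $\Psi(y,\lambda,Y)\in\Lambda(T_y^*\wh W^g)$ be smooth, with all derivatives $\mO(e^{-c|Y|^2})$, where $\lambda$ is a parameter. Then
\[
\int_{X^g}\big(w^{-2}d\wh\vartheta_K\big)^j\wedge\Psi(y,\lambda,K^X/w)
\]
extends smoothly across $w=0$, jointly in $w$, $\lambda$ and the point of $B$.
\end{lemma}

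\begin{proof}
The complement of a neighborhood of $W^{g,K}$ contributes a function which is flat at $w=0$. Identify a neighborhood of $W^{g,K}$ with one of the zero section of $N_0$, and pull back by $\delta_w(y_0,Z_0)=(y_0,wZ_0)$. This map preserves the orientation for both signs of $w$.

At a zero of $K^X$, the form $\wh\vartheta_K$ vanishes, and $d\wh\vartheta_K$ equals the vertical form $2\la\nabla^{TX}_\cdot K^X,\cdot\ra$. The latter is annihilated by the vectors tangent to $\wh W^{g,K}$. Hence the tangential components of $\wh\vartheta_K$ are $\mO(|Z_0|^2)$, and $w^{-2}\delta_w^*\wh\vartheta_K$ is smooth in $w$, with derivatives of polynomial growth in $Z_0$. Also $K^X(y_0,wZ_0)/w$ is smooth and has norm at least $c|Z_0|$. So the integrand and its derivatives are dominated by a Gaussian in $Z_0$.
\end{proof}

\subsection{The two boundary faces}
Let $\sB(r,\sigma,K)$ be the main term of $\wh\sbb$ in \eqref{nf}, with $h=\sigma r$. We allow $r$ of either sign. By Theorem \ref{NF} a), $\sB$ is even in $r$. For fixed $K$, Lemma \ref{dil} shows that $r\sB$ is smooth for $|r|\le\sqrt{t_0}$, $0\le\sigma\le1$. Since $r\sB$ is odd in $r$, the function $\sB$ is smooth as well. By Theorem \ref{NF} b), \eqref{nods} and Proposition \ref{corner},
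\begin{equation}\label{faces}
\sB(r,0,K)=-\wi e_{r^2},\qquad \sB(0,\sigma,K)=0 .
\end{equation}
In particular $\wi e_v=\mO(\sqrt v)$ as $v\to0$. Clearly $\wi e_v=\mO(1/v)$ as $v\to+\infty$.

The function $\sB+\wi e_{r^2}$ vanishes on both faces $r=0$ and $\sigma=0$. It is therefore $\mO(r\sigma)=\mO(h)$ for $r\le\sqrt{t_0}$. If $r$ is bounded below, then $\sigma=h/r=\mO(h)$, and $\sB+\wi e_{r^2}=\mO(h/r)$ directly from \eqref{nf}. Since $\wi e_v$ does not contain $ds$, we conclude from \eqref{hat} that
\begin{equation}\label{key}
|\sbb+\wi e_v|+|\scc|\le C\sqrt t\,\min(1,v^{-1/2}),\qquad 0<t\le t_0,\quad v\ge t .
\end{equation}
The same estimate holds for derivatives along $B$. On a region where $v$ is bounded below, it is uniform in $K$ and holds for derivatives in $K$.

\subsection{End of the proof}
For fixed $t$, we have $|d\var/\var|=|dv/v|$. Integrating \eqref{key} over $v\ge t$ gives
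\begin{equation}\label{key2}
\int_0^1|\scc|\frac{d\var}\var=\mO\big(\sqrt t\,(1+|\log t|)\big),\qquad
\lim_{t\to0}\int_0^1\sbb(t,\var)\frac{d\var}\var=-\mM_{g,K}.
\end{equation}
Hence $\gamma^T_{g,K}$ converges absolutely, with all derivatives along $B$.

At $\var=0$, the main term of $\wh\Omega$ is $\int_{X^g}\Phi_0(y,K,h,0,0)$, which does not contain $ds$ when $h=0$. Thus
\begin{equation}\label{a0}
\sa(t,0)=\mO(\sqrt t),
\end{equation}
with all derivatives in $K$ and along $B$. Applying this to the pair $(ge^K,0)$ gives $\sa(t,1)=\mO(\sqrt t)$ for fixed $K$.

Now integrate \eqref{closed} against $\frac{dt}t\frac{d\var}\var$ over $[t_1,T]\times[0,1]$, and let $t_1\to0$. By \eqref{key2}, we get
\[
\mathrm{CS}^T_{g,K}+\mM_{g,K}+\wi\eta^{\,T}_{ge^K}-\wi\eta^{\,T}_{g,K}+d\gamma^T_{g,K}=0,
\]
which is \eqref{mainT}. If $\Ker(D)$ is a vector bundle, Proposition \ref{large} allows us to let $T\to+\infty$, and it shows that $\mathrm{CS}^T_{g,K}\to0$. This proves Theorem \ref{T1}. \qed

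\section{Singularities of the equivariant $\eta$-form}\label{S3}

In this section, we prove Theorem \ref{T2}. We first isolate the local part of $\gamma_{g,K}$, and then expand it along a ray.

\subsection{The local part}
The smoothness of $\wi\eta_{g,K}$ in $K$ follows from \eqref{a0} and Proposition \ref{large}.

Let $\sC(r,\sigma,K)$ be the coefficient of $-ds$ in $\sB$. Let $\chi$ be an even cut-off function, equal to $1$ near $0$ and supported in $\{r^2<t_0\}$. By the uniform version of \eqref{key} and Proposition \ref{large}, the integral of $(1-\chi(r))\scc$ is smooth in $K$. So is the integral of the remainder in \eqref{nf}. Hence, modulo forms which are smooth on $\{|K|<\beta\}\times B$,
\begin{equation}\label{gloc}
\gamma_{g,K}\equiv\int_\R\chi(r)\,\overline\sC(r,K)\frac{dr}{|r|},\qquad
\overline\sC=2\int_0^1\sC\,\frac{d\sigma}\sigma .
\end{equation}
Replace $\Phi_1$ by its Taylor polynomial in $h$ of degree less than $q'$. The change in $\sC$, and its derivatives of order at most $q$ in $K$ and along $B$, are $\mO(|\sigma r|^{q'}|r|^{-j})$. This bound is uniform in $K$, and $j$ does not depend on $q'$. For $q'>j$, the integral \eqref{gloc} therefore changes by a form of class $C^q$. The new integral is locally computable by Theorem \ref{NF} d). This proves Theorem \ref{T2} a).

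\subsection{Two coordinate systems}
Let $K=zK_0$, and write $\sC$ for its component of degree $k-1$. We use the coordinates $(r,\xi)$ with $\xi=z/r$, and $(z,w)$ with $w=r/z$.

\begin{lemma}\label{charts}
The function $r^p\,\overline\sC$ is smooth in $(r,\xi)$ and vanishes at $\xi=0$. The function $z^p\,\overline\sC/w$ is smooth in $(z,w)$.
\end{lemma}

\begin{proof}
In the first coordinates,
\begin{equation}\label{ch1}
\sB=\sum_j\frac{r^{-1-j}}{j!}\int_{X^g}\Big(\frac{\xi\,d\wh\vartheta_{K_0}}{8i\pi}\Big)^j\wedge\Phi_1(y,r\xi K_0,\sigma r,\sigma,\xi K_0^X).
\end{equation}
The part of the integrand which contributes to $\sC$ contains $ds$ and has degree $\ell+k=2m-1$. (Components of $X^g$ of smaller dimension give smaller values of $m$.) So $j\le m-1$, and $\Phi_1$ enters in degree $2(m-1-j)+1$.

By Theorem \ref{NF} c), we may replace $\Phi_1$ by $\frac\xi{8i\pi}\vartheta_{K_0}\wedge\Phi_0$ up to $\mO(r^2)$. After this replacement, \eqref{nods} shows that $ds$ must come from $\Phi_0$. For $j=m-1$ this is impossible, since $\Phi_0$ enters in degree $0$. For $j=m-2$ it costs a factor $r$, again by Theorem \ref{NF} c). Thus $r^{m-2}\sC$ is smooth in $(r,\xi,\sigma)$. It vanishes at $\xi=0$ by Theorem \ref{NF} a).

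In the second coordinates,
\[
\sB=\frac1w\sum_j\frac{z^{-1-j}}{j!}\int_{X^g}\Big(\frac{d\wh\vartheta_{K_0}}{8i\pi w^2}\Big)^j\wedge\Phi_1(y,zK_0,\sigma zw,\sigma,K_0^X/w).
\]
By Lemma \ref{dil}, $wz^m\sC$ is smooth in $(z,w,\sigma)$. For $z\neq0$ it vanishes to second order at $w=0$, by \eqref{faces}. For $w\ne0$ it vanishes to second order at $z=0$, by the previous paragraph. Hence it is divisible by $w^2z^2$.

Finally, $\sC=0$ at $\sigma=0$ by \eqref{faces}. So the integration against $d\sigma/\sigma$ preserves these properties.
\end{proof}

\subsection{The logarithmic terms}
We need an elementary case of the singular asymptotics lemma of \cite{BS85}.

\begin{lemma}\label{push}
For $F\in C_c^\infty(\R^2)$, put $I_F(z)=\int_\R F(r,z/r)\,dr/|r|$. Then $I_F(z)=a(z)+b(z)\log|z|$ with $a,b$ smooth near $0$. The Taylor series of $b$ is $-2\sum_j(j!)^{-2}\partial_r^j\partial_\xi^jF(0,0)\,z^j$.
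\end{lemma}

\begin{proof}
Write
\[
F=F(0,0)\chi(r)\chi(\xi)+rf_1(r)\chi(\xi)+\xi f_2(\xi)\chi(r)+r\xi F_1(r,\xi),
\]
with $f_1,f_2,F_1$ smooth and compactly supported. For small $z$, the first term contributes $-2F(0,0)\log|z|$ plus a constant. The second contributes the smooth function
\[
\int\operatorname{sgn}(r)f_1(r)\,dr-z\int\operatorname{sgn}(w)f_1(zw)\big(1-\chi(1/w)\big)\,dw .
\]
The third is treated symmetrically, and the fourth contributes $zI_{F_1}(z)$.

After $q$ iterations, the remainder is $z^qI_{F_q}$. It is of class $C^{q-1}$, because $(z\partial_z)^jI_{F_q}=I_{(\xi\partial_\xi)^jF_q}=\mO(\log|z|)$. Any smooth $b$ with the stated Taylor series therefore has the required property.
\end{proof}

Let $\chi_1$ be a cut-off function equal to $1$ on $[-1,1]$. We shrink the support of $\chi$, if necessary, so that $|r\xi K_0|\le\beta$ on the support of $\chi(r)\chi_1(\xi)$. Insert $1=\chi_1(\xi)+(1-\chi_1(\xi))$ into \eqref{gloc}.

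In the second piece we integrate in $w\in[-1,1]$. By Lemma \ref{charts}, we obtain $z^{-p}$ times a smooth function of $z$. The first piece is $z^{-p}I_F(z)$, where $F=\chi(r)\chi_1(\xi)\,\xi^pr^p\,\overline\sC$. This function is smooth and divisible by $\xi^{p+1}$. By Lemma \ref{push}, the coefficient of $\log|z|$ in $I_F$ is $\mO(z^{p+1})$.

This gives the expansion of $\gamma^{[k-1]}_{g,zK_0}$, with $b(0)=0$, and \eqref{sing} follows from \eqref{main}. Each polar or logarithmic coefficient is unchanged by adding a function of class $C^q$, for $q$ large. It is therefore locally computable by part a). This proves Theorem \ref{T2}. \qed

\section{A family of flat tori}\label{S4}

In this section, we prove Theorem \ref{T3} by computing \eqref{abc} for a family in which only the horizontal bundle varies.

\subsection{The family}
Let $k=2j+3$, $B=T^3\times T^{2j}$ and $W=X\times B$. Here $X=(\R/2\pi\mathbb Z)^2$ carries the metric $dx_1^2+dx_2^2$ and the trivial spin structure, and $\mE$ is the spinor bundle. The circle acts with $K_0^X=\partial_{x_1}$. The operator $D$ does not depend on the point of $B$, and $\ell=2$, $m=j+3$.

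Let $b_1,b_2,b_3$ be the coordinates on $T^3$. Choose a $1$-form $\varphi_0$ on $T^{2j}$ such that $\omega_0=d\varphi_0$ satisfies $\omega_0^j\not\equiv0$. Put
\[
\varphi=\cos x_2\,\sin b_1\,db_2+\sin x_2\,db_3,\qquad\varphi'=\partial_{x_2}\varphi,\qquad\omega=d^B\varphi .
\]
Let $T^HW$ be the common kernel of $dx_2$ and $dx_1+\varphi+\varphi_0$. The latter form is then $\vartheta_{K_0}$. Set
\[
\Pi=\int_0^{2\pi}\varphi'\wedge\omega\,dx_2=\pi\cos b_1\,db_1\wedge db_2\wedge db_3 .
\]
Below, $z$ is small, and we omit the factor $(2i\pi)^{-2-j'}$ which $\psi$ produces in degree $2j'+3$.

Let $e_i=\partial_{x_i}$ and $c_i=c(e_i)$. Along the fibers $\nabla^{TX}K_0^X=0$, and the curvature of $TX$ is $\frac12d\varphi'$ times a rotation by a right angle. Hence, before normalization, $\alpha_K=1+\frac1{96}(d\varphi')^2+\cdots$. Since $\varphi''=-\varphi$, formula \eqref{M} gives
\begin{equation}\label{exe}
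\wi e_v=\frac i{64}\,e^{-z(z-\omega_0)/4v}\Big(\frac{z^3}{v^3}+\frac z{3v}\Big)\Pi .
\end{equation}

\subsection{The heat trace}
We use the Lichnerowicz formula \eqref{lich} with $K=0$. The nonzero components of the tensor $S$ in that formula are given by
\[
\la S(e_1)e_2,f_p^H\ra f^p=\la S(e_2)e_1,f_p^H\ra f^p=\tfrac12\varphi',\qquad
\la S(e_1)f_p^H,f_q^H\ra f^pf^q=\omega+\omega_0,
\]
and $\la S(e_i)e_i,\partial_s\ra=\frac12$ for each $i$. On the Fourier mode $e^{i\nu x_1}$, the element $e^{zK_0}$ acts by $e^{-i\nu z}$. With $\lambda=i\nu+\omega_0/4t$, we get
\begin{equation}\label{exH}
-\wh\BB_t^2=t\Big(\lambda+\frac\omega{4t}+\frac{c_2\varphi'+c_1ds}{4\sqrt t}\Big)^2
+t\Big(\partial_{x_2}+\frac{c_1\varphi'+c_2ds}{4\sqrt t}\Big)^2 .
\end{equation}
The terms in $c_1c_2\varphi'ds$ coming from the two squares cancel.

The form $\sa$ has odd degree on $T^3$. Products of one or three factors $\varphi'$ have no constant Fourier coefficient in $x_2$, so their trace vanishes. We therefore need only the coefficient of $c_1c_2\,\varphi'\,ds\,\omega$ in Duhamel's expansion.

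Let $V,V'$ be linear combinations of $e^{\pm ix_2}$. By Poisson summation, the part of $\Tr\exp(t\partial_{x_2}^2+V+V')$ which is bilinear in $V,V'$ equals, up to $\mO(e^{-c/t})$,
\[
\frac{f(t)}{\sqrt{4\pi t}}\int_0^{2\pi}VV'dx_2,\qquad
f(t)=\int_0^1e^{-t\tau(1-\tau)}d\tau=1-\frac t6+\frac{t^2}{60}+\mO(t^3).
\]
Apart from the common factor $e^{t\lambda^2}(4\pi t)^{-1/2}$, there are four contributions:
\[
\begin{array}{l|l}
\text{terms of \eqref{exH}}&\text{coefficient}\\ \hline
\frac{\sqrt t}2\lambda c_2\varphi',\quad\frac1{8\sqrt t}\omega c_1ds&\lambda f/16\\[3pt]
\frac1{8\sqrt t}\omega c_2\varphi',\quad\frac{\sqrt t}2\lambda c_1ds&\lambda/16\\[3pt]
\frac{\sqrt t}2\lambda c_2\varphi',\quad\frac{\sqrt t}2\lambda c_1ds,\quad\frac12\lambda\omega&t\lambda^3f/8\\[3pt]
\frac{\sqrt t}4c_1(\varphi'\partial_{x_2}+\partial_{x_2}\varphi'),\quad\frac{\sqrt t}2c_2ds\,\partial_{x_2},\quad\frac12\lambda\omega&\lambda f/16
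\end{array}
\]
For the last line, absorb the second term into a shift of $\partial_{x_2}$ by $c_2ds/4\sqrt t$. The first term then acquires the summand $\frac18c_1c_2\varphi'ds$.

By Poisson summation again, up to $\mO(e^{-c/t})$,
\[
\sum_\nu e^{-i\nu z}\lambda^qe^{t\lambda^2}=e^{z\omega_0/4t}(-\partial_z)^q\Big(\sqrt{\pi/t}\;e^{-z^2/4t}\Big).
\]
Since $\Tr_s[c_1c_2]=-2i$, we obtain
\begin{equation}\label{exa}
\sa(t,1)=\frac i{64}\,e^{-z(z-\omega_0)/4t}\Big(\frac{z^3}{t^3}f+\frac{2z}{t^2}(1-f)\Big)\Pi+\mO(e^{-c/t}).
\end{equation}
The remainder estimate holds for all derivatives in $z$.

\subsection{A proof of Theorem \ref{T3}}
By \eqref{exe}, \eqref{exa} and Proposition \ref{large}, modulo smooth functions of $z$,
\[
\wi\eta_{e^{zK_0}}+\mM_{e,zK_0}\equiv-\frac i{64}\,\Pi\int_0^1e^{-z(z-\omega_0)/4t}
\Big(-\frac{z^3}{6t^2}+\frac{z^3}{60t}-\frac z{30}+\mO(|z|^3+|z|t)\Big)\frac{dt}t .
\]
We use $\int_0^\infty t^{-q}e^{-z^2/4t}\frac{dt}t=(q-1)!\,(4/z^2)^q$ for $q\ge1$, and $\int_0^1e^{-z^2/4t}\frac{dt}t=-2\log|z|+\mO(1)$. The coefficient of $\omega_0^j$ in the integral has the leading term $-\frac83(j+1)z^{-j-1}$, and $j+1=m-2$. For $j=0$, the integral equals
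\[
-\frac8{3z}+\frac z{15}\log|z|+\mO(z).
\]
As $\Pi\wedge\omega_0^j\not\equiv0$, Theorem \ref{T3} follows. \qed

\section{Proofs of the intermediate results}\label{S5}

In this section, we prove Theorem \ref{NF} and Propositions \ref{corner} and \ref{large}. Section \ref{ss1} treats parabolic operators which are not bounded below. Sections \ref{ss2}--\ref{ss4} apply this to the rescaled operator and prove Theorem \ref{NF}. The last two subsections prove the two propositions.

\subsection{A Gaussian estimate}\label{ss1}

\begin{lemma}\label{gauss}
There are $\mu,\delta_0,C_1>0$, depending only on $n$, with the following property. Let $L=-\partial_ia^{ij}\partial_j+b^i\partial_i+c$ act on functions of $Z\in\R^n$ with values in a Hermitian space. Suppose that its coefficients depend smoothly on $\tau\in[0,1]$ and on a parameter $\lambda$, and that all their derivatives have polynomial growth in $(Z,\lambda)$. Suppose that $(a^{ij})$ is real symmetric with eigenvalues in $[\frac12,2]$, and that for some $\delta\le\delta_0$ and $C_0$,
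\begin{equation}\label{hyp}
\textstyle\sum_i|b^i|^2\le\delta|Z|^2+C_0,\qquad\operatorname{Re}c\ge-\delta|Z|^2-C_0 .
\end{equation}
Then $\partial_\tau+L$ has a fundamental solution $p_\tau(Z,Z')$, smooth in $(\tau,Z,Z',\lambda)$ for $\tau>0$. Where $\tau=1$ or $|Z-Z'|\ge1$, each of its derivatives is bounded by
\begin{equation}\label{gb}
C(1+|Z|+|Z'|+|\lambda|)^j\exp\big(C_1\delta|Z'|^2-\mu|Z-Z'|^2\big).
\end{equation}
Solutions of the Cauchy problem with Gaussian decay are unique.
\end{lemma}

\begin{proof}
We first work on a large ball with Dirichlet conditions, and prove bounds which do not depend on its radius. Fix $Z'$, and put
\[
\rho=(1+|Z|^2+|\lambda|^2)^{1/2},\qquad w=\rho^{-j}\exp\big(\mu(3-\tau)|Z-Z'|^2\big).
\]
Then $\partial_\tau\log w=-\mu|Z-Z'|^2$ and $|\nabla\log w|\le6\mu|Z-Z'|+j$.

Let $(\partial_\tau+L)u=f^0+\partial_if^i$. We multiply by $w^2\bar u$, integrate by parts, and use \eqref{hyp} and the Cauchy--Schwarz inequality. The coefficient of $|Z-Z'|^2|wu|^2$ that results is at most $-2\mu+C(\mu^2+\delta)$, with $C$ depending only on $n$. It is negative for suitable $\mu$ and $\delta_0$. Hence
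\[
\frac d{d\tau}\|wu\|^2+\frac12\|w\nabla u\|^2\le\big(C_1\delta|Z'|^2+C\big)\|wu\|^2+C\sum_i\|wf^i\|^2 ,
\]
where $C_1$ does not depend on $j$ or $C_0$.

If $u$ solves the homogeneous equation, then $\partial_\lambda^\alpha u$ solves an equation of the above type. Its sources are bounded by a power of $\rho$ times the lower $\lambda$-derivatives of $u$ and $\nabla u$. We apply Gronwall's lemma inductively, increasing $j$ at each step. Consider the evolution operator between any two times in $[0,1]$, and any of its $\lambda$-derivatives. We find that its norm from $L^2(B(Z',\frac14))$ to $L^2(B(Z,\frac14))$ is bounded by \eqref{gb}.

The $\lambda$-derivatives of the kernel satisfy a triangular parabolic system in the final variables, and the adjoint system in the initial variables. On parabolic cylinders whose radius is a negative power of $\rho$, the rescaled coefficients of these systems are bounded with all derivatives. Interior estimates, applied in each set of variables, turn the $L^2$ bounds into the pointwise bounds \eqref{gb}, with a polynomial loss. For $|Z-Z'|\ge1$ this also works at small times, after extending the kernel by zero to negative times.

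Letting the radius of the ball tend to infinity along a subsequence gives $p_\tau$. Uniqueness follows from the same energy estimate with the weight $e^{-\mu\tau|Z|^2}$.
\end{proof}

\subsection{A Lichnerowicz formula and its rescaling}\label{ss2}
In Sections \ref{ss2}--\ref{ss5} we work with the family over $\wh B$. We drop the hats and write $\vartheta=\vartheta_K$.

Locally $\mE=\mathcal S\otimes E$, where $\mathcal S$ is the spinor bundle, and our operators have coefficients in the algebra
\[
\Lambda(T^*B)\,\wh\otimes\,c(TX)\otimes\End(E).
\]
On its even elements, the pointwise trace which defines $\wi\Tr$ is a constant times $\Tr^E$ of the coefficient of $c(e_1)\cdots c(e_n)$ \cite[Remark 5.22]{LM22}. Here $e_i$ is an oriented orthonormal frame of $TX$, and $f_p$ will denote a frame of $TB$. Let $\bc$ be the quantization map from $\Lambda(T^*W)$ to this algebra for which $\bc(e^i)=h\,c(e_i)$ and $\bc(f^p)=f^p$.

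With the tensor $S$ of \cite[\S1.2]{LM22}, put
\[
\nabla^t=\nabla^\mE+\frac1{2\sqrt t}\la S(\cdot)e_i,f_p^H\ra c(e_i)f^p+\frac1{4t}\la S(\cdot)f_p^H,f_q^H\ra f^pf^q .
\]
We apply \cite[Proposition 5.18]{LM22} to $E$ twisted by the connection $d-\vartheta/4v$, as in \cite[\S6.1]{LM22}. This gives
\begin{equation}\label{lich}
\mH=-t\Big(\nabla^t_{e_i}-\frac{1+\var}{4t}\vartheta(e_i)\Big)^2+\frac t4\,\mathrm{scal}+\bc(R^E)-m^E(K)+\frac{|K^X|^2-\bc(d\vartheta)}{4v},
\end{equation}
where $m^E$ is the moment map of $E$.

Let $\nabla^0$ be the limit, as $u\to0$, of the Levi-Civita connections on $T^*W$ for the metrics $g^{TX}\oplus u^{-1}\pi^*g^{TB}$. Its dual preserves $TX$ and induces $\nabla^{TX}$ on it. For $U,U'\in TX$, by \cite[\S\S10.1--10.2]{BGV} (cf.\ \cite[\S5.5]{LM22}),
\begin{equation}\label{conn}
[\nabla^t_U,\bc(\alpha)]=\bc(\nabla^0_U\alpha),\qquad
(\nabla^t)^2(U,U')=\frac1{2t}\bc\big(\la R^{TX}U,U'\ra\big)+R^E(U,U').
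\end{equation}
Here $\la R^{TX}U,U'\ra$ is regarded as a $2$-form on $W$. For each of these metrics, $K^X$ is a Killing field with dual form $\vartheta$. Passing to the limit in the usual identities for Killing fields gives
\begin{equation}\label{kill}
\nabla^0_U\vartheta=\tfrac12i_Ud\vartheta,\qquad\nabla^0_Ud\vartheta=2\la R^{TX}U,K^X\ra .
\end{equation}

Fix $y\in W$ and a subspace $F\subset T_yX$, and put $V=T^*_{\pi(y)}B\oplus F^*$. We assume that
\[
d\vartheta_y=\Xi'+\Xi'',\qquad \Xi'\in\Lambda^2V,\quad\Xi''\in\Lambda^2(F^\perp)^* .
\]
This holds in the three cases that we use: $F=T_yX$; $F=T_yX^g$ with $y\in W^g$, by $g$-invariance; and $F=T_yX^{g,K}$ with $y\in W^{g,K}$, where $\Xi'=0$.

Take normal coordinates $Z\in T_yX$ on the fiber. Trivialize the bundles by radial parallel transport for $\nabla^t-\frac{1+\var}{4t}\vartheta$, $\nabla^0$ and $\nabla^E$. By \eqref{conn}, this is compatible with $\bc$. If $y\in W^g$, it is $g$-equivariant. Now rescale $Z\mapsto hZ$. For $Y\in T_yX$, define
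\begin{gather*}
Y(Z)=Y+\sigma\int_0^1(\nabla^{TX}K^X)_{\lambda hZ}\,Z\,d\lambda,\qquad
P(Z)=\frac12\int_0^1\la R^{TX}_{\lambda hZ}Z,Y(\lambda Z)\ra\,d\lambda,\\
\Theta(Z)=Y^\flat+\frac\sigma2\,i_Z\int_0^1(d\vartheta)_{\lambda hZ}\,d\lambda .
\end{gather*}
For the value $Y=K^X(y)/r$, integration of \eqref{kill} along rays gives
\begin{equation}\label{tay}
K^X_{hZ}=rY(Z),\qquad d\vartheta_{hZ}=d\vartheta_y+4r^2\sigma P(Z),\qquad\vartheta_{hZ}=r\Theta(Z).
\end{equation}
The factor $\var c(K^X)/4\sqrt t$ in \eqref{b} thus becomes $\bc(\Theta)/4r$. The operator \eqref{lich} becomes $L-A$, where
\[
A=\bc(\Xi),\qquad\Xi=\Xi'/4v,
\]
and
\begin{multline}\label{L}
L=-g^{ij}\big(\nabla'_i\nabla'_j-h\Gamma_{ij}^k\nabla'_k\big)+\frac t4\,\mathrm{scal}+\bc(R^E)-m^E(K)\\
+\frac14|Y(Z)|^2-\sigma\,\bc(P(Z))-\frac\var4c(\Xi'').
\end{multline}
In a radial gauge, the connection form is an integral of the curvature. So \eqref{conn} gives
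\[
\nabla'_i=\partial_i+Z^j\big(\bc(\rho_{ij})+t\rho'_{ij}+(1+\var)\rho''_{ij}\big),
\]
where $\rho_{ij}$ is a $2$-form, $\rho'_{ij}\in\End(E)$, and $\rho''_{ij}$ is scalar and linear in $K$. The coefficient functions are smooth and are evaluated at $hZ$.

Choose $\varrho>0$ such that the above coordinates, and the tubular coordinates around $X^g$, are defined up to radius $5\varrho$, with $\frac12\le(g^{ij})\le2$. In the arguments of all coefficient functions, replace $hZ$ by $\chi_2(|hZ|)hZ$, where $\chi_2$ equals $1$ on $[0,4\varrho]$ and vanishes beyond $5\varrho$. Then $L$ is defined on all of $T_yX$.

Finally, we perform Getzler's rescaling along $F$. We identify our algebra with
\[
\mathbf V=\Lambda(V)\,\wh\otimes\,c(F^\perp)\otimes\End(E)
\]
by means of $\bc|_{\Lambda(V)}$, and let it act on itself from the left. Then $\bc(e^i)$ acts by $e^i\wedge-\,t\,i_{e_i}$ if $e_i\in F$, and by $h\,c(e_i)$ if $e_i\perp F$. From now on we regard $Y$ as an independent variable. The coefficients of $L$ are then smooth in $(K,h,\sigma,Y)$, including at $h=0$. In the first two cases they are also smooth in $y$.

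\subsection{Removing the unbounded term}\label{ss3}
The only term of $L-A$ which is unbounded in the parameters is the constant $A$. For $\alpha\in V$, let $\alpha^\sharp\in F$ be dual to its vertical part. Then
\[
[A,\bc(\alpha)]=\bc(Q\alpha),\qquad Q\alpha=\frac\var2\,i_{\alpha^\sharp}\Xi' ,
\]
and $Q=\mO(\var|K|)$ is bounded. Put
\[
L_\tau=e^{(1-\tau)A}Le^{-(1-\tau)A}.
\]
This operator is obtained from \eqref{L} by applying $e^{(1-\tau)Q}$ to the forms under $\bc$. So it is smooth in the same parameters as $L$. If $U(\tau)$ is the evolution operator of $\partial_\tau+L_\tau$, then
\begin{equation}\label{conj}
e^{-\tau(L-A)}=e^{-(1-\tau)A}\,U(\tau)\,e^A,\qquad e^{-(L-A)}=U(1)\,e^A .
\end{equation}

We now check \eqref{hyp}. Let $0<\theta<1$, and give the monomials of degree $j$ in $\Lambda(V)$ the norm $\theta^j$. If $|h|\le\theta$, then $\bc$ of a bounded $2$-form has operator norm $\mO(\theta^2)$. Hence, for $|h|$ small enough,
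\[
|\nabla'_i-\partial_i|\le C(\theta^2+|K|)|Z|,\qquad|\bc(P(Z))|\le C\theta^2|Z|(|Y|+|Z|).
\]
Also $|Y(Z)|^2\ge\frac12|Y|^2-C|K|^2|Z|^2$. The constants $C$ here do not depend on $\mE$. The remaining terms are bounded, or are $\mO(|h||Z|)$. Given $\delta>0$, we can therefore choose $\theta$, $\beta$ and then $t_0$ so that $L_\tau-|Y|^2/10$ satisfies \eqref{hyp} for $|K|\le\beta$ and $h^2\le t_0$.

Let $N$ be the normal bundle of $W^g$ in $W$. We fix $\delta\le\delta_0$ such that
\begin{equation}\label{delta}
C_1\delta\le\mu/4,\qquad C_1\delta|Z|^2\le\tfrac\mu2|g^{-1}Z-Z|^2\quad\text{for }Z\in N .
\end{equation}
Let $p(Z,Z')\in\mathbf V$ be the kernel of $U(1)$, applied to $1$. By Lemma \ref{gauss}, it is smooth in all parameters, and its derivatives are bounded by \eqref{gb} times $e^{-|Y|^2/10}$.

We next compare this model with the heat kernel on $X$. Let $x\in B^X(y,\varrho)$, and let $q_\tau(\cdot,x)$ be the kernel of \eqref{conj}, transported back to $X$. Let $\chi_3$ be equal to $1$ on $B^X(y,2\varrho)$ and supported in $B^X(y,3\varrho)$. Then $(\partial_\tau+\mH)(\chi_3q_\tau)$ is supported in the shell between these balls. By \eqref{gb} and \eqref{delta}, it is bounded, with its derivatives, by
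\[
Ct^{-j}\exp\big((-\tfrac34\mu\varrho^2+C|K|)/t\big).
\]
The term $C|K|/t$ comes from the scalar part of the parallel transport. The rest of the parallel transport, and $e^{\tau A}$, grow only polynomially in $1/t$, because their generators are bounded in degree $0$ in $\Lambda(T^*B)$.

Since $\nabla^\mE_{K^X}$ is skew-adjoint, the degree $0$ part of \eqref{lich} satisfies
\[
\operatorname{Re}\la\mH^{(0)}u,u\ra\ge t\|\nabla u\|^2-\Big(C+\frac{\max|K^X|^2}{16t}\Big)\|u\|^2 .
\]
Commutators with derivatives, terms of positive degree, and derivatives in the parameters only cost powers of $1/t$. So for $\tau\le1$, the operator $e^{-\tau\mH}$ and its parameter derivatives are bounded between suitable Sobolev spaces by $Ct^{-j}\exp(\max|K^X|^2/16t)$. After decreasing $\beta$, Duhamel's formula yields
\begin{equation}\label{locz}
e^{-\mH}(\cdot,x)=\chi_3\,q_1(\cdot,x)+\mO(e^{-c/t}),
\end{equation}
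with all derivatives in $K$ and along $W$.

In particular, take $y=x$ and $F=T_yX$. If $x$ is at distance at least $\varrho/2$ from $X^g$, then $d(g^{-1}x,x)$ is bounded below. Decreasing $\beta$ again, we get $e^{-\mH}(g^{-1}x,x)=\mO(e^{-c/t})$ for such $x$. None of the conditions imposed on $\beta$ involves $\mE$.

\subsection{A proof of Theorem \ref{NF}}\label{ss4}
Take $y\in W^g$ and $F=T_yX^g$. Then $V=T_y^*W^g$ and $F^\perp=N_y$. The element $g$ acts on $\mE_y$ by an even element of $c(N_y)\otimes\End(E)$.

Let $\Tr^N:\mathbf V\to\Lambda(V)$ be $\Tr^E$ of the coefficient of the top monomial of $c(N_y)$. Let $\kappa$ be the ratio of the volume densities in tubular and in normal coordinates, multiplied by a radial cut-off which equals $1$ on $|Z|\le\varrho/2$ and vanishes for $|Z|\ge\varrho$. Put
\begin{equation}\label{phi}
\begin{aligned}
\phi_0&=\int_{N_y}\Tr^N\big[g\,p(g^{-1}Z,Z)\big]\kappa(hZ)\,dZ,\\
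\phi_1&=\frac14\int_{N_y}\Tr^N\big[g\,\bc(\Theta(g^{-1}Z))\,p(g^{-1}Z,Z)\big]\kappa(hZ)\,dZ .
\end{aligned}
\end{equation}
By \eqref{delta}, the integrands and their derivatives have Gaussian decay in $(Z,Y)$.

Let $\{\cdot\}^{\max}\in\Lambda(T^*B)$ denote the coefficient of the volume form of $F$. The rescalings produce the factor $h^{-n}$ in the kernel, $h^{\dim N}$ in the measure, and $h^{\dim F}$ in the trace, and these cancel. By \eqref{b}, \eqref{conj} and \eqref{locz}, the forms $\Omega$ and $r\sbb$ are thus, up to normalization and the remainders in \eqref{nf}, the integrals over $X^g$ of $\{\phi_0\cdot e^A\}^{\max}$ and $\{\phi_1\cdot e^A\}^{\max}$. The dot denotes the Clifford product.

The product of two Clifford monomials has top degree in $F$ only if their sets of indices are complementary. So inside $\{\cdot\}^{\max}$ we may replace the Clifford product by the exterior product of symbols. The symbol of $e^A$ is
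\begin{equation}\label{expC}
{\det}^{1/2}\big(\cosh(Q/2)\big)\,\Lambda(H^{1/2})\,e^\Xi,\qquad H=\frac{\tanh(Q/2)}{Q/2},
\end{equation}
where $\Lambda(H^{1/2})$ is the algebra automorphism induced by $H^{1/2}$ (cf.\ \cite[Proposition 3.13]{BGV}). Indeed, for a definite quadratic form, block diagonalization reduces \eqref{expC} to the identity $\exp(\lambda c_1c_2)=\cos\lambda\,(1+\tan\lambda\;c_1c_2)$. Our quadratic form vanishes on $T^*B$, and this case follows by continuity.

The map $H^{1/2}$ fixes $T^*B$ pointwise, so $\Lambda(H^{1/2})$ multiplies $\{\cdot\}^{\max}$ by $\det H^{1/2}$. Therefore
\[
\{\phi_j\cdot e^A\}^{\max}=\{e^\Xi\wedge J\phi_j\}^{\max},\qquad
J={\det}^{1/2}\big(H\cosh(Q/2)\big)\,\Lambda(H^{-1/2})=1+\mO(\var^2|K|^2).
\]
Here $\Xi$ is the restriction of $d\vartheta/4r^2$ to $W^g$. We define $\Phi_j$ to be $J\phi_j$, multiplied in each degree by the constants coming from $\psi$ and from the trace. These constants divide each additional $2$-form, including $d\var\wedge Y^\flat$, by $2i\pi$. This proves \eqref{nf}. It remains to check a)--d).

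a) Change the signs of $h$, $Y$, $Z$ and of the generators of $c(N_y)$. This preserves $L_\tau$, $g$, $J$ and $\Tr^N$, since $\dim N$ is even, and it changes the sign of $\bc(\Theta)$. The first claim follows from the uniqueness in Lemma \ref{gauss}. If $K=0$ and $Y=0$, then $\Theta=0$.

b) At $h=\sigma=0$, we have $Q=0$ and $\bc(\Theta)=Y^\flat\wedge$. With the curvatures restricted to $W^g$, and $m^{TX}(K)=\nabla^{TX}K^X$,
\[
L=-\Big(\partial_i+\frac14\big\la(R^{TX}-m^{TX}(K))Z,e_i\big\ra\Big)^2+R^E-m^E(K)+\frac{|Y|^2}4 .
\]
Up to the last term, this is the operator of \cite[Definition 5.23]{LM22}. By uniqueness, $p$ is given by Mehler's formula. Its integral \eqref{phi} is computed in \cite[\S5.10]{LM22}, and equals $\alpha_K$ after normalization. This gives b).

c) Work modulo terms of second order in $(h,K)$. Then $J=1$ and $\bc(Y^\flat)=Y^\flat\wedge$. Also $(d\vartheta)_{\lambda hZ}=d\vartheta_y$, since $d\vartheta$ is linear in $K$. For $Z\in N_y$, the form $i_Zd\vartheta_y$ lies in $N_y^*$, so $\bc(i_Zd\vartheta_y)=\mO(|h||K|)$. Thus $\bc(\Theta)=Y^\flat\wedge$ to this order, which proves the first claim. At $(h,K)=(0,0)$ we have $Q=0$, and the only differential forms in $L$ come from $R^{TX}_y$ and $R^E_y$. These do not contain $ds$.

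d) Differentiate the heat equation for $L_\tau$ in $h$ at $h=0$. We obtain a triangular system whose coefficients are polynomials in $Z$, determined by finite jets at $y$. Its solution is unique by Lemma \ref{gauss}. This proves Theorem \ref{NF}. \qed

\subsection{A proof of Proposition \ref{corner}}\label{ss5}
Fix $K$ and $\var>0$, so that $r=h/\sigma$. Let $\mathsf k(x)$ be the pointwise trace whose integral over $X$ is $\sbb$. By Sections \ref{ss3} and \ref{ss4}, the complement of any neighborhood of $X^{g,K}$ contributes $\mO(e^{-c/t})$.

Take $y_0\in W^{g,K}$ and $F=T_{y_0}X^{g,K}$, and put $\ell'=\dim F$. In this case $Y=0$ and $A=0$. At $h=0$, the operator \eqref{L} is invariant under $Z\mapsto-Z$, because $\nabla'_i$ and $Y(Z)$ are odd and $P(Z)$ is even. Hence $p(-Z,-Z')=p(Z,Z')$ at $h=0$.

By \eqref{tay}, $d\vartheta_{hZ}=d\vartheta_{y_0}+\mO(h^2)$ for bounded $Z$. Moreover $i_Zd\vartheta_{y_0}=2(\nabla^{TX}_ZK^X)^\flat$ lies in $(F^\perp)^*$. Therefore
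\[
\frac1{4r}\bc(\Theta(Z))=\frac\var4\,c(\nabla^{TX}_ZK^X)+\mO(h).
\]
With \eqref{locz}, this shows that $h^{n-\ell'}\mathsf k(\exp_{y_0}hZ)$ converges, locally uniformly in $Z\in T_{y_0}X$, to an odd function of $Z$.

To pass to the limit under the integral, write $y=\exp_{y_0}(rZ_0)$ and $x=\exp_y(hZ)$, with $Z_0\in N_0$ and $Z\in N$. Then
\[
x=\exp_{y_0}\big(h(Z_0/\sigma+Z)+\mO(h^2)\big).
\]
Apply the proof of Lemma \ref{dil} to the integrand of $\phi_1$ in \eqref{phi}. It shows that, up to $\mO(e^{-c/t})$, the density of $\mathsf k\,dv_X$ in the variables $(y_0,Z_0,Z)$ is $r^{-1}u(r,y_0,Z_0,Z)$. Here $u$ is smooth in $r$, and $\partial_ru$ is dominated by a Gaussian in $(Z_0,Z)$.

By the above, this density has a pointwise limit, which is odd in $(Z_0,Z)$. Hence $u=0$ at $r=0$, and $u/r$ is dominated by a Gaussian. The integral converges to the integral of an odd function, which is zero. \qed

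\subsection{A proof of Proposition \ref{large}}
Let $P_0$ be the orthogonal projection onto $\Ker(D)$, and $P_0^\perp=1-P_0$. For $t\ge1$, put
\[
|u|^2_{t,1}=\|P_0u\|^2_{L^2}+t\|P_0^\perp u\|^2_{H^1},
\]
and let $|\cdot|_{t,-1}$ be the dual norm. We have
\[
\wh\mH=tD^2+\sqrt t\,\Big([\nabla^{\mathbb E,u},D]+\frac12ds\wedge D\Big)+\mathcal D .
\]
Here $\nabla^{\mathbb E,u}$ is the connection term of $\BB_t$, and $\mathcal D$ is a fiberwise operator of order one with uniformly bounded coefficients. The terms of $\mathcal D$ which contain $ds$ are $\mO(t^{-1/2})$. Also $P_0[\nabla^{\mathbb E,u},D]P_0=0$.

The proofs of \cite[Lemmas 5.2--5.4]{LM22} use only this form of the operator (cf.\ \cite[\S5.11]{LM22}). They give a fixed parabola around the spectrum, on which $(\lambda-\wh\mH)^{-1}$ is bounded from $|\cdot|_{t,-1}$ to $|\cdot|_{t,1}$ by $C(1+|\lambda|)^j$. This is uniform in $t\ge1$, in $\var$ and in bounded $K$.

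Locally on $B$, trivialize the spaces of sections $G$-equivariantly, in such a way that $P_0$ is constant. The identities $D=P_0^\perp DP_0^\perp$ and $P_0[\nabla^{\mathbb E,u},D]P_0=0$ then persist under differentiation. So every derivative of $\wh\mH$, in $K$ or along $B$, is uniformly bounded from $|\cdot|_{t,1}$ to $|\cdot|_{t,-1}$. Its $ds$ component is $\mO(t^{-1/2})$ in the same norm. Hence the derivatives of the resolvent satisfy the same kind of bound as the resolvent, and their $ds$ components gain a factor $t^{-1/2}$.

Write $e^{-\wh\mH}$ as a constant times the integral of $e^{-\lambda}(\lambda-\wh\mH)^{-n-1}$ over the parabola. Each derivative of $(\lambda-\wh\mH)^{-n-1}$ is a sum of products of $n+1$ operators which are bounded from $L^2$ to $H^1$. Each factor is therefore bounded in the Schatten class of order $n+1$, and the product is bounded in trace norm.

Thus $e^{-\wh\mH}$ and its derivatives are bounded in trace norm, and their $ds$ components are $\mO(t^{-1/2})$. By \eqref{hat}, this gives the estimate for $\sa$. The estimate for $\wh\sbb$ follows from the factor $\var/\sqrt t$ in \eqref{b}. \qed

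\end{document}
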